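\documentclass[preprint,nofootinbib,amsmath,amssymb]{revtex4}
\usepackage{bm}

\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\hp}{h_{1T}^{\perp(1)}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}

\begin{document}

\title{Pretzelosity and quark orbital angular momentum\\ for a general light-cone wave function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The relation between pretzelosity and the quark orbital angular momentum (OAM) holds in spherically symmetric quark models and fails in general. We derive what replaces it for an arbitrary light-cone wave function. Given the eight leading twist transverse momentum dependent distributions (TMDs) and the largest spectator helicity, the canonical OAM can take exactly the values in an interval that we find in closed form. This yields a necessary and sufficient condition for the TMDs to determine the OAM. With no restriction on the spectator, the OAM distribution equals $(1-x)\int d^2\bm k\,2[\hp]^2/(f_1-g_1)$ up to a remainder that is bounded by TMDs and the slope of the generalized parton distribution $H$. The coefficient of this bound is optimal. We also construct rotationally covariant states that have all the TMDs of the SU(6) quark-diquark model and arbitrarily large OAM of either sign.
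\end{abstract}

\maketitle

\section{Introduction}

The spin of the nucleon is shared among the helicities and the orbital motion of its quarks and gluons. In the light-cone gauge it can be decomposed as~\cite{JM}
\begin{equation}
\tfrac12=S_q+L_q+S_g+L_g ,
\end{equation}
where $L_q$ is built from the canonical operator $\vec x\times(-i\nabla)$. The decomposition of Ji~\cite{Ji} uses the covariant derivative and defines a different quantity, which is accessible through generalized parton distributions (GPDs); see Ref.~\cite{LL} for a review. Our subject is the canonical orbital angular momentum (OAM). It is a moment of the generalized TMD $F_{1,4}$~\cite{LP11,Hatta,LPXY}, which is much harder to measure than ordinary TMDs and GPDs. It is therefore important to know how far these constrain it.

Quark models suggest a simple answer. Ma and Schmidt related the OAM to the difference of the transversity and helicity distributions~\cite{MS}, and Avakian {\it et al.} identified this difference with a moment of pretzelosity~\cite{Av08}. She, Zhu and Ma~\cite{SZM} then obtained, in the light-cone SU(6) quark-diquark model,
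\begin{equation}
L(x,\bm k)=-\hp=h_1-g_1,\qquad \hp\equiv\frac{k^2}{2M^2}h_{1T}^\perp .
\label{old}
\end{equation}
The relation was also found in the bag model and the covariant parton model~\cite{Av10,ESTZ}. Lorc\'e and Pasquini traced it to spherical symmetry~\cite{LP12}. They also showed that, for a single flavor, the $L$ of Eq.~(\ref{old}) is not the intrinsic OAM, which refers to the transverse center of momentum. Liu and Ma found that the intrinsic OAM obeys the relation with an extra factor $1-x$ for a scalar spectator, and violates it for an axial-vector spectator with a covariant vertex~\cite{LM}. Most recently, Maynard and Schweitzer extended it to an identity between generalized TMDs in the bag model~\cite{MaS}.

All of these results concern particular models. In general, TMDs are not expected to fix the OAM~\cite{Bac,LP12,LM}, but to our knowledge the freedom that they leave has not been determined. The closest model-independent result is the inequality of Burkardt and Schnell~\cite{BS}. It uses the GPD $E$ and the transverse size to bound the probability of positive orbital components from below, and it does not constrain the net OAM.

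In this paper we assume neither spherical symmetry nor a truncation of the Fock expansion, and we treat the intrinsic OAM of each flavor point by point in $x$. In Sec.~IV we find the exact range of the OAM allowed by the eight TMDs, Eq.~(\ref{range}). In Sec.~V we derive a relation between pretzelosity and the net OAM whose error is bounded by leading twist distributions alone, Eqs.~(\ref{main}) and (\ref{main0}). Both reduce to the intrinsic form of Eq.~(\ref{old}) in a limit that can be recognized from the TMDs themselves. Section~VI contains two applications.

\section{TMDs and pretzelosity}

We fix a quark flavor and omit its label. Let $\bm k$ be the quark transverse momentum, $k=|\bm k|$, $M$ the nucleon mass and $(\bm S,S_L)$ the nucleon polarization. The leading twist traces of the quark correlator are~\cite{MT,MMG}
\begin{align}
\Phi^{[\gamma^+]}&=f_1-\frac{\epsilon^{ij}k^iS^j}{M}f_{1T}^\perp,\qquad
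\Phi^{[\gamma^+\gamma_5]}=S_Lg_1+\frac{\bm k\cdot\bm S}{M}g_{1T},\nonumber\\
\Phi^{[i\sigma^{j+}\gamma_5]}&=S^jh_1+S_L\frac{k^j}{M}h_{1L}^\perp
+\frac{2k^jk^i-k^2\delta^{ij}}{2M^2}S^ih_{1T}^\perp-\frac{\epsilon^{ij}k^i}{M}h_1^\perp ,
\label{traces}
\end{align}
with $\epsilon^{12}=1$. They are the expectation values of $1$, $\sigma_z$ and $\sigma_j$ acting on the light-cone helicity of the quark. We abbreviate
\begin{equation}
q_\pm=\tfrac12(f_1\pm g_1),\qquad h_+=h_1,\qquad h_-=-\hp ,
\end{equation}
and collect the eight TMDs in two Hermitian matrices,
\begin{equation}
A=\frac12\begin{pmatrix}q_++h_+&z_A\\ z_A^*&q_-+h_-\end{pmatrix},\qquad
B=\frac12\begin{pmatrix}q_+-h_+&z_B\\ z_B^*&q_--h_-\end{pmatrix},
\label{AB}
\end{equation}
where
\begin{equation}
z_A=\frac{k}{2M}\left[h_{1L}^\perp-g_{1T}-i(h_1^\perp+f_{1T}^\perp)\right],\qquad
z_B=\frac{k}{2M}\left[h_{1L}^\perp+g_{1T}-i(h_1^\perp-f_{1T}^\perp)\right].
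\end{equation}
The positivity bounds of Bacchetta {\it et al.}~\cite{BBHM} amount to $A\ge0$ and $B\ge0$. They include the Soffer bound $|h_+|\le q_+$~\cite{Soffer} and the pretzelosity bound $|h_-|\le q_-$. A distribution written with the single argument $x$ is integrated over $d^2\bm k$.

\section{TMDs and OAM for a general light-cone wave function}

Take a nucleon with $\bm P_\perp=0$ and helicity $\Lambda/2$, expanded in light-cone Fock states~\cite{BPP}. Remove a quark with momentum $(x,\bm k)$ and helicity $\lambda/2$, where $\Lambda,\lambda=\pm$. We call the remaining partons the spectator, and describe them by their helicities and by the relative variables
\begin{equation}
y_i=\frac{x_i}{1-x},\qquad \bm p_i=\bm k_i+y_i\bm k .
\end{equation}
The amplitudes of all Fock sectors then form a single vector $\Psi^\Lambda_\lambda(x,\bm k)$ in a Hilbert space $\cH$ that does not depend on $\bm k$. Color labels and combinatorial factors are included in this vector. The scalar product $\langle\cdot,\cdot\rangle$ is antilinear in its first argument.

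We use two kinematical symmetries. The first is rotation about the $z$ axis. Let $\hat m$ be the helicity of the spectator, that is, the sum of its parton helicities and its internal OAM. Its eigenvalues are integers, since the spectator contains an even number of fermions. With $\phi$ the azimuth of $\bm k$, conservation of $J_z$ gives
\begin{equation}
\Psi^+_\lambda(x,\bm k)=e^{i\hat L\phi}\psi_\lambda(x,k),\qquad
\hat L\psi_\lambda=(n_\lambda-\hat m)\psi_\lambda,\qquad n_+=0,\quad n_-=1 .
\label{rot}
\end{equation}
The second is the reflection $y\to-y$. It acts on a spin $\frac12$ as $-i\sigma_y$, and on $\cH$ as an operator $\cP$ with
\begin{equation}
\cP=\cP^\dagger=\cP^{-1},\qquad \cP\hat m=-\hat m\cP .
\label{refl}
\end{equation}
At $\phi=0$ it gives $\Psi^-_+=-\cP\psi_-$ and $\Psi^-_-=\cP\psi_+$. By a wave function we shall mean any square-integrable pair $\psi_\pm$, together with operators $\hat m$ and $\cP$ of this kind.

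The TMDs follow by comparing with Eq.~(\ref{traces}) at $\phi=0$. In the state $\Psi^+$ the expectation values of $1,\sigma_z,\sigma_x,\sigma_y$ are $\|\psi_+\|^2\pm\|\psi_-\|^2$, $2\,\mathrm{Re}\langle\psi_+,\psi_-\rangle$ and $2\,\mathrm{Im}\langle\psi_+,\psi_-\rangle$. With $T_{\lambda\lambda'}=\langle\psi_\lambda,\cP\psi_{\lambda'}\rangle$, the matrix elements of the same operators between $\Psi^+$ and $\Psi^-$ are
\begin{equation}
-2i\,\mathrm{Im}\,T_{+-},\qquad -2\,\mathrm{Re}\,T_{+-},\qquad T_{++}-T_{--},\qquad -i(T_{++}+T_{--}).
\end{equation}
Their real parts are the coefficients of $S^x$, and their imaginary parts are the coefficients of $-S^y$. Hence
\begin{align}
\|\psi_\lambda\|^2&=q_\lambda, &\langle\psi_+,\psi_-\rangle&=\frac{k}{2M}(h_{1L}^\perp-ih_1^\perp),\nonumber\\
\langle\psi_\lambda,\cP\psi_\lambda\rangle&=h_\lambda, &\langle\psi_+,\cP\psi_-\rangle&=-\frac{k}{2M}(g_{1T}+if_{1T}^\perp).
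\label{overlap}
\end{align}
Regard $\psi=(\psi_+,\psi_-)$ as a map from $\mathbb C^2$ to $\cH$ and split it into its even and odd parts. Equation~(\ref{overlap}) becomes
\begin{equation}
A=\alpha^\dagger\alpha,\qquad B=\beta^\dagger\beta,\qquad
\alpha=\tfrac12(1+\cP)\psi,\qquad \beta=\tfrac12(1-\cP)\psi .
\label{gram}
\end{equation}

Next consider a transverse momentum transfer $\bm\Delta$ at zero skewness. In the overlap representation~\cite{DFJK,LPXY}, the intrinsic momenta of the initial and final states are $\bm k\mp(1-x)\bm\Delta/2$ for the active quark and $\bm k_i\pm x_i\bm\Delta/2$ for the other partons. The $\bm p_i$ are therefore unchanged, and the $\gamma^+$ correlator of a nucleon with positive helicity is
\begin{equation}
G(x,\bm k,\bm\Delta)=\sum_\lambda\Big\langle\Psi^+_\lambda\big(x,\bm k+\tfrac{1-x}{2}\bm\Delta\big),\Psi^+_\lambda\big(x,\bm k-\tfrac{1-x}{2}\bm\Delta\big)\Big\rangle .
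\end{equation}
The intrinsic canonical OAM density is~\cite{LP11,Hatta,LPXY}
\begin{equation}
\ell(x,k)=\big(-i\nabla_\Delta G\times\bm k\big)_z\Big|_{\Delta=0}=-\frac{k^2}{M^2}F_{1,4}\Big|_{\Delta=0} .
\end{equation}
Using Eq.~(\ref{rot}), we obtain
\begin{equation}
\frac{\ell(x,k)}{1-x}=\sum_\lambda\langle\psi_\lambda,\hat L\psi_\lambda\rangle=q_--\mu,\qquad
\mu=\Tr\,\psi^\dagger\hat m\psi .
\label{ell}
\end{equation}
The factor $1-x$ is familiar from two-body states~\cite{HK,LM}. With the variables above it is exact in every Fock sector.

The integral of $G$ over $\bm k$ is the GPD $H(x,0,t)$ at $t=-\bm\Delta^2$, whose slope measures the transverse size~\cite{Bur}. Expanding to second order in $\bm\Delta$ gives
\begin{equation}
r^2(x)\equiv\frac{4\,\partial_tH(x,0,t)|_{t=0}}{(1-x)^2}
=\sum_\lambda\int d^2\bm k\left(\|\psi_\lambda'\|^2+\frac{\|\hat L\psi_\lambda\|^2}{k^2}\right),
\label{size}
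\end{equation}
where a prime denotes $\partial/\partial k$.

We should specify the scope of what follows. In a gauge theory we take $A^+=0$, with the boundary condition that makes the staple link trivial~\cite{BJY}. The amplitudes are then complex, and T-odd TMDs are allowed. Like other positivity bounds, our inequalities refer to distributions computed from regularized wave functions, and a subtraction scheme need not preserve them~\cite{CRS}. When we say that a value is attained, we mean by a wave function as defined above. We do not claim that it is an eigenstate of the QCD Hamiltonian.

\section{The OAM allowed by the eight TMDs}

The only unknown in Eq.~(\ref{ell}) is $\mu$. By Eq.~(\ref{refl}), $\hat m$ connects even states only to odd states, so
\begin{equation}
\mu=2\,\mathrm{Re}\,\Tr\,(\hat m\,\beta\alpha^\dagger).
\label{mu}
\end{equation}
Equation~(\ref{gram}) gives the polar decompositions $\alpha=UA^{1/2}$ and $\beta=VB^{1/2}$, with partial isometries $U$ and $V$. Thus $\beta\alpha^\dagger=VB^{1/2}A^{1/2}U^\dagger$ has the same nonzero singular values as $B^{1/2}A^{1/2}$. Twice their sum is
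\begin{equation}
F=2\,\Tr\,(A^{1/2}BA^{1/2})^{1/2},
\end{equation}
which is, up to normalization, Uhlmann's fidelity of $A$ and $B$~\cite{Uhl}. For $2\times2$ matrices we have $F^2=4\,\Tr AB+8\sqrt{\det A\det B}$, or
\begin{equation}
F^2=\sum_\lambda(q_\lambda^2-h_\lambda^2)
+\frac{k^2}{2M^2}\left[(h_{1L}^\perp)^2+(h_1^\perp)^2-g_{1T}^2-(f_{1T}^\perp)^2\right]
+8\sqrt{\det A\det B}.
\label{F}
\end{equation}

Suppose that the spectator helicities satisfy $|m|\le J$ for some integer $J$. For example, $J=1$ in every model with scalar and axial-vector diquarks, whatever the vertices. The modulus of the trace in Eq.~(\ref{mu}) is at most $J$ times the sum of the singular values of $\beta\alpha^\dagger$. We obtain our first result,
\begin{equation}
\left|\frac{\ell(x,k)}{1-x}-\frac{f_1-g_1}{2}\right|\le JF .
\label{range}
\end{equation}

\emph{For any TMDs obeying $A,B\ge0$, every value in the interval (\ref{range}) is attained.} To prove this, take $\cH=\mathbb C^2\otimes\mathbb C^2$, $\cP=\sigma_z\otimes1$ and $\hat m=J\sigma_x\otimes1$. The polar decomposition of $B^{1/2}A^{1/2}$ provides a unitary matrix $O$ with $\Tr(OB^{1/2}A^{1/2})=F/2$. Set
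\begin{equation}
\psi=|{\uparrow}\rangle\otimes A^{1/2}+e^{i\delta}\,|{\downarrow}\rangle\otimes OB^{1/2}.
\end{equation}
By Eq.~(\ref{gram}), this wave function has the prescribed eight TMDs for every $\delta$, while Eq.~(\ref{mu}) gives $\mu=JF\cos\delta$. The phase $\delta$ can be chosen independently at each $(x,k)$, which completes the proof.

If no limit is placed on $m$, there are two cases. Where $F>0$, we may take $J$ as large as we wish, and every real value of $\ell$ is attained. Where $F=0$, we have $\beta\alpha^\dagger=0$, and Eq.~(\ref{mu}) gives $\mu=0$ for any $\hat m$. Since $F=0$ is equivalent to $AB=0$, we conclude that \emph{the eight TMDs determine the OAM density if and only if $AB=0$, and it is then $(1-x)(f_1-g_1)/2$.}

We can now say exactly when the TMDs enforce the intrinsic form of Eq.~(\ref{old}),
\begin{equation}
\frac{\ell(x,k)}{1-x}=-\hp=h_1-g_1 .
\label{intr}
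\end{equation}
They must first determine $\ell$, so all three members must equal $q_-$. This means $h_\pm=q_\pm$, that is,
\begin{equation}
h_1=\tfrac12(f_1+g_1),\qquad \hp=-\tfrac12(f_1-g_1).
\label{sat}
\end{equation}
Conversely, Eq.~(\ref{sat}) makes the diagonal of the positive matrix $B$ vanish. Then $B=0$ and Eq.~(\ref{intr}) follows. Thus Eq.~(\ref{intr}) holds for every wave function with the given TMDs if and only if the Soffer and pretzelosity bounds are saturated with the signs in Eq.~(\ref{sat}). A scalar spectator is one example, but the criterion makes no reference to the spectator or to spherical symmetry.

There is also a version for integrated distributions. The columns of $\alpha$ and $\beta$ have squared norms $(q_\lambda\pm h_\lambda)/2$, and $|\langle\psi_\lambda,\hat m\psi_\lambda\rangle|\le2J\|\alpha_\lambda\|\|\beta_\lambda\|$. The Cauchy-Schwarz inequality in $\bm k$ gives
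\begin{equation}
\left|\frac{\ell(x)}{1-x}-q_-(x)\right|\le
J\left[\sqrt{q_+(x)^2-h_1(x)^2}+\sqrt{q_-(x)^2-\hp(x)^2}\right].
\label{coll}
\end{equation}
This cannot be improved with these four functions of $x$. Indeed, its right side equals $J\int d^2\bm k\,F$ when the ratios $h_\lambda/q_\lambda$ do not depend on $k$ and the other four TMDs vanish. Each square root has the form of the visibility bound in two-path interference~\cite{Eng}: coherence between the helicities $m$ and $-m$ limits their imbalance.

\section{Pretzelosity, transverse size and OAM}

In a many-parton state $\hat m$ contains internal orbital motion and is unbounded. By Sec.~IV, some input other than TMDs is then needed. We show that the slope of $H$ is enough. From now on the spectator is arbitrary, and we assume only that $r^2(x)$ and $\int d^2\bm k\,k^2f_1$ are finite.

Write $(a,b)=\mathrm{Re}\langle a,b\rangle$ and consider one quark helicity, omitting the index $\lambda$ for the moment. The vectors
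\begin{equation}
e_1=\cP\psi,\qquad e_2=\psi-\frac hq\,\cP\psi
\end{equation}
satisfy
\begin{equation}
(e_1,e_2)=0,\qquad \|e_1\|^2=q,\qquad \|e_2\|^2=\chi\equiv q-\frac{h^2}{q}.
\end{equation}
Ratios with denominator $q$ are set to zero where $q=0$. The operator $\cP\hat m$ is anti-Hermitian by Eq.~(\ref{refl}), so $(\cP\psi,\hat m\psi)=0$. This gives the identity on which the result rests,
\begin{equation}
(e_1,\hat L\psi)=nh .
\label{key}
\end{equation}
Thus pretzelosity fixes one component of the vector $\hat L\psi_-$ for any wave function. Differentiating Eq.~(\ref{overlap}) gives, in addition, $(\psi,\psi')=q'/2$ and $(e_1,\psi')=h'/2$.

For a parameter $-1\le s\le1$, define
\begin{equation}
Z=\frac{\hat L\psi}{k}-s\psi' .
\end{equation}
Its components along $e_1$ and $e_2$ are given by
\begin{align}
(e_1,Z)&=\frac{nh}{k}-\frac{sh'}{2},\label{Z1}\\
k\,(e_2,Z)&=\langle\psi,\hat L\psi\rangle-\frac{nh^2}{q}-\frac{sk}{2}\Big(q'-\frac{hh'}{q}\Big).\label{Z2}
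\end{align}

We need the norm of $Z$ as well. The cross term in $\|Z\|^2$ is proportional to $(\psi',\hat L\psi/k)=\mathrm{Im}\langle\partial_{k^x}\Psi^+,\partial_{k^y}\Psi^+\rangle$. Its integral over $\bm k$ vanishes by Parseval's theorem, because both derivatives become multiplication by $i$ times a real coordinate. Equation~(\ref{size}) then gives
\begin{equation}
\sum_\lambda\int d^2\bm k\,\|Z\|^2=r^2-(1-s^2)\sum_\lambda\int d^2\bm k\,\|\psi'\|^2 .
\label{normZ}
\end{equation}
The even and odd parts of $\psi$ have norms $u=\sqrt{(q+h)/2}$ and $v=\sqrt{(q-h)/2}$. The derivative of a norm is bounded by the norm of the derivative, so $\|\psi'\|^2\ge u'^2+v'^2$. Let $Z_\perp=Z-(e_1,Z)e_1/q$. Equations~(\ref{Z1}) and (\ref{normZ}) imply
\begin{equation}
\sum_\lambda\int d^2\bm k\,\|Z_\perp\|^2\le r^2-R_s ,
\label{Zperp}
\end{equation}
where
\begin{equation}
R_s=\sum_\lambda\int d^2\bm k\left[\frac1{q_\lambda}\Big(\frac{n_\lambda h_\lambda}{k}-\frac{sh_\lambda'}{2}\Big)^2+(1-s^2)(u_\lambda'^2+v_\lambda'^2)\right].
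\end{equation}

Now sum Eq.~(\ref{Z2}) over $\lambda$ and integrate over $\bm k$. By Eq.~(\ref{ell}), the result is $\ell(x)/(1-x)-\Pi+sC$, with
\begin{equation}
\Pi=\int d^2\bm k\,\frac{2[\hp]^2}{f_1-g_1},\qquad
C=-\sum_\lambda\int d^2\bm k\,\frac k2\Big(q_\lambda'-\frac{h_\lambda h_\lambda'}{q_\lambda}\Big).
\end{equation}
Since $(e_2,Z)=(e_2,Z_\perp)$, we can bound it by the Cauchy-Schwarz inequality, using Eq.~(\ref{Zperp}) and
\begin{equation}
W\equiv\sum_\lambda\int d^2\bm k\,\|ke_2\|^2
=\int d^2\bm k\,k^2\left[f_1-\frac{2h_1^2}{f_1+g_1}-\frac{2[\hp]^2}{f_1-g_1}\right].
\end{equation}
We arrive at our main result: \emph{for every wave function and every $s\in[-1,1]$,}
\begin{equation}
\left[\frac{\ell(x)}{1-x}-\Pi+sC\right]^2\le W\,(r^2-R_s).
\label{main}
\end{equation}
The choice $s=0$ gives the model-independent counterpart of Eq.~(\ref{old}),
\begin{equation}
\left|\,\ell(x)-(1-x)\int d^2\bm k\,\frac{2[\hp]^2}{f_1-g_1}\right|
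\le\sqrt{W\left[4\,\partial_tH(x,0,t)|_{t=0}-(1-x)^2R_0\right]} .
\label{main0}
\end{equation}

Some comments are in order. First, $\Pi$, $C$, $W$ and $R_s$ involve only $f_1$, $g_1$, $h_1$ and $h_{1T}^\perp$. Under Eq.~(\ref{sat}) we have $W=0$ and $\Pi=-\hp(x)$, and we recover the $\bm k$ integral of Eq.~(\ref{intr}). Away from saturation, the central value is the linear expression $-\hp$ weighted by $h_-/q_-$.

Second, the estimate is even in the chiral-odd functions, as it must be. Reversing the intrinsic parity of the spectator, $\cP\to-\cP$, changes the signs of $h_1$ and $h_{1T}^\perp$ and leaves $\ell$ unchanged. Equation~(\ref{key}) also shows that $\int d^2\bm k\,\|\hat L\psi_-\|^2\ge\Pi$. A nonzero pretzelosity therefore sets a lower limit on the mean square relative OAM, even if the net OAM vanishes.

Third, for $h_\pm=0$ we have $C=f_1(x)$ and $R_{\pm1}=0$. Equation~(\ref{main}) then reduces to the usual uncertainty relation in the presence of angular momentum,
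\begin{equation}
\frac{|\ell(x)|}{1-x}+f_1(x)\le\Big[r^2\int d^2\bm k\,k^2f_1\Big]^{1/2}
\end{equation}
(see Ref.~\cite{Rud} for related inequalities). Transversity and pretzelosity shift the center of this interval and replace the second moment of $f_1$ by the smaller quantity $W$.

Fourth, the Cauchy-Schwarz step may be applied on any range of $k$, and the integrand of $R_s$ is nonnegative. Equation~(\ref{main}) thus remains valid if $\ell$, $\Pi$, $C$, $W$ and $R_s$ are all restricted to $k<k_{\max}$. The large-$k$ tails of the TMDs need not be known.

We now show that the bound is sharp in two senses. For $s=\pm1$, Eq.~(\ref{Zperp}) is an equality. Equation~(\ref{main}) is then saturated whenever $Z_\perp=s\tau ke_2$ with the same constant $\tau>0$ for both helicities. This holds if
\begin{equation}
\psi_\lambda'=\Big(\frac{s\hat L}{k}-\tau k\Big)\psi_\lambda+\zeta_\lambda(k)\,\cP\psi_\lambda
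\label{ode}
\end{equation}
with real $\zeta_\lambda$. Take any smooth $\zeta_\lambda$ with compact support in $k>0$. Near the origin, start from a finite sum $\psi_\lambda=e^{-\tau k^2/2}\sum_{j\ge0}k^j\xi_{\lambda j}$ with $\hat L\xi_{\lambda j}=sj\,\xi_{\lambda j}$. Equation~(\ref{ode}) is a linear system in the finite-dimensional span of the $\xi_{\lambda j}$ and $\cP\xi_{\lambda j}$, and its solution has Gaussian decay. We thus have infinite-dimensional families that attain the upper limit for $s=1$ and the lower limit for $s=-1$.

Moreover, \emph{the coefficient $W$ is optimal for each given set of $f_1$, $g_1$, $h_1$ and $h_{1T}^\perp$.} Start from any wave function satisfying our assumptions, with $W>0$. For each $\lambda$ choose a smooth real function $\gamma(k)$ with compact support in $k>0$. Let $\omega(y)=\cos(\pi y/2)$ for $|y|\le1$ and $\omega(y)=0$ otherwise. For a large integer $N$ and $j\in\mathbb Z$, put $\omega_j(k)=\omega(N\gamma(k)-j)$. Then
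\begin{equation}
\sum_j\omega_j^2=1,\qquad \sum_j\omega_j'^2=\frac{\pi^2}{4}N^2\gamma'^2
\end{equation}
almost everywhere, and only $\omega_0$ survives outside the support of $\gamma$. For each $j\ne0$, add to $\cH$ a space $\mathbb C^2$ on which $\cP=\sigma_z$ and $\hat m=-Nj\sigma_x$. Define
\begin{equation}
\tilde\psi=\omega_0\psi\oplus\bigoplus_{j\ne0}\omega_j\begin{pmatrix}u\\ v\end{pmatrix}.
\end{equation}
Since $u^2+v^2=q$ and $u^2-v^2=h$, the four TMDs are unchanged. Wherever $\omega_j\ne0$ we have $|Nj-N^2\gamma|<N$, and $2uv=\sqrt{q\chi}$. The radial term of Eq.~(\ref{size}) is $O(N^2)$. Therefore
\begin{equation}
\frac{\tilde\ell(x)}{1-x}=N^2\sum_\lambda\int d^2\bm k\,\gamma\sqrt{q\chi}+O(N),\qquad
\tilde r^2=N^4\sum_\lambda\int d^2\bm k\,\frac{\gamma^2q}{k^2}+O(N^3).
\end{equation}
Let $N\to\infty$. Then let $\gamma$ approach $\pm k^2\sqrt{\chi/q}$ in the $L^2$ norm with weight $q/k^2$, which is possible because $W$ is finite. The ratio $\tilde\ell/[(1-x)\tilde r]$ tends to $\pm\sqrt W$. Hence $W$ cannot be replaced in Eq.~(\ref{main}) by any smaller functional of the four TMDs. We do not claim that the limits are reached for every set of TMDs at every finite $r^2$.

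\section{Application to the quark-diquark model and to Gaussian TMDs}

The constructions above respect the kinematical symmetries only. One might hope that full rotational covariance would restore a unique OAM. We show that it does not, even for the TMDs of the model in which Eq.~(\ref{old}) was derived.

In that model $f_1=f_S+f_V$, where the two terms come from scalar and axial-vector diquarks of masses $m_S$ and $m_V$. Let $\mathcal M_D$ be the invariant mass of the quark-diquark pair and $w_D=k^2/[(x\mathcal M_D+m_q)^2+k^2]$. The results of Ref.~\cite{SZM} read
\begin{equation}
g_1=f_S(1-2w_S)-\tfrac13f_V(1-2w_V),\qquad \hp=-f_Sw_S+\tfrac13f_Vw_V ,
\end{equation}
so that
\begin{equation}
q_-=-\hp+\tfrac23f_V .
\label{qminus}
\end{equation}
In the instant form, the vector diquark and the quark are coupled to spin $\frac12$ in an S wave. For $\Lambda=+$, the diquark spin $\vec\Sigma$ has the expectation value $\frac23\hat z$.

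Let $\vec p$ be the diquark momentum in the rest frame of the pair, and $\hat n=\vec p/|\vec p|$. We replace the vector diquark by a spectator of the same mass and integer spin $J\ge1$, through the map
\begin{equation}
E_{\hat n}|1,\nu\rangle_{\hat n}=\eta^{\nu}|J,\nu\rangle_{\hat n},\qquad \nu=0,\pm1,\qquad \eta=\pm1 .
\end{equation}
Here the spin states are quantized along $\hat n$, as in the helicity formalism~\cite{JW}. This map is an isometry and obeys $E_{R\hat n}D^1(R)=D^J(R)E_{\hat n}$ for every rotation $R$. The new state therefore again has spin $\frac12$. Also $E_{-\hat n}=(-1)^{J-1}E_{\hat n}$, so the parity is unchanged if the spectator has intrinsic parity $(-1)^{J-1}$. Both $E_{\hat n}$ and the Melosh-Wigner rotation of the spectator are isometries acting on the spectator alone. All eight TMDs are thus unchanged at every $(x,\bm k)$.

The spin $\vec\Sigma^{(J)}$ of the new spectator has ladder matrix elements $\sqrt{J(J+1)}$ between $\nu=0$ and $\nu=\pm1$, in place of $\sqrt2$. Hence
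\begin{equation}
E_{\hat n}^\dagger\vec\Sigma^{(J)}E_{\hat n}=\vec\Sigma+(\kappa-1)\big[\vec\Sigma-(\hat n\cdot\vec\Sigma)\hat n\big],\qquad
\kappa=\eta\sqrt{J(J+1)/2}.
\label{kappa}
\end{equation}
The light-cone helicity is the plus component of the Pauli-Lubanski vector divided by $p^+=p^0+p^3=(1-x)\mathcal M_V$. In terms of the canonical spin it is $\hat m=\vec e\cdot\vec\Sigma^{(J)}$, with
\begin{equation}
\vec e=\frac1{p^+}\Big[m_V\hat z+\frac{p^++m_V}{p^0+m_V}\,\vec p\,\Big],\qquad
e_z=1-\frac{2k^2}{(p^++m_V)^2+k^2}.
\end{equation}
The part of $\vec e$ orthogonal to $\hat n$ is $m_V/p^+$ times that of $\hat z$, whose squared length is $k^2/|\vec p|^2$. Equation~(\ref{kappa}) then gives
\begin{equation}
\mu=\tfrac23f_V\Big[e_z+(\kappa-1)\frac{m_Vk^2}{p^+|\vec p|^2}\Big].
\end{equation}
Inserting this and Eq.~(\ref{qminus}) into Eq.~(\ref{ell}), we find
\begin{equation}
\frac{\ell(x,k)}{1-x}=-\hp+\frac23f_V\left[\frac{2k^2}{(p^++m_V)^2+k^2}+(1-\kappa)\frac{m_Vk^2}{p^+|\vec p|^2}\right].
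\label{twins}
\end{equation}

The original model has $\kappa=1$. Its intrinsic OAM contains a term from the Melosh-Wigner rotation of the diquark, which drops out of every TMD. This does not contradict Eq.~(\ref{old}), which refers to a different operator~\cite{LP12}. The choice $J=1$, $\eta=-1$ gives a different OAM with the same constituents and the same TMDs. By combining orthogonal spectator species with suitable weights, the average $\kappa$ can be made any real number. Thus even TMDs that obey all the relations of a spherical model are compatible with arbitrarily large OAM of either sign.

Finally we put Eq.~(\ref{main}) in a form suited to Gaussian fits. Take
\begin{equation}
q_+=Q_+\frac{e^{-k^2/a^2}}{\pi a^2},\qquad q_-=Q_-\frac{k^2e^{-k^2/a^2}}{\pi a^4},\qquad h_\lambda=c_\lambda q_\lambda ,
\end{equation}
where $Q_\lambda$, $c_\lambda$ and $a$ may depend on $x$. With $D_\lambda=(1-c_\lambda^2)Q_\lambda$, the integrals are
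\begin{equation}
\Pi=c_-^2Q_-,\quad C=D_++D_-,\quad W=a^2(D_++2D_-),\quad R_{\pm1}=\frac{c_+^2Q_++2c_-^2Q_-}{a^2}.
\end{equation}
The choices $s=\pm1$ combine to give
\begin{equation}
\left|\frac{\ell(x)}{1-x}-c_-^2Q_-\right|\le
\sqrt{(D_++2D_-)(a^2r^2-c_+^2Q_+-2c_-^2Q_-)}-D_+-D_- .
\end{equation}
As a check, a mixture of scalar and pseudoscalar spectators with these profiles has $\ell(x)/(1-x)=Q_-$ and $a^2r^2=Q_++2Q_-$. Both sides then equal $D_-$.

The inputs $c_+$ and $c_-$ are accessible through the $\sin(\phi_h+\phi_S)$ and $\sin(3\phi_h-\phi_S)$ asymmetries in semi-inclusive deep inelastic scattering~\cite{SIDIS}, and $r^2$ through exclusive processes. We have not fitted data. At fixed size, the interval closes as the two positivity bounds approach saturation, and it can be wide far from saturation.

\section{Summary}

The connection between pretzelosity and the quark OAM has so far been a property of special quark models. We have given its general form for light-cone wave functions, using only rotation about the $z$ axis and reflection symmetry.

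For given TMDs and spectator helicities up to $J$, the intrinsic canonical OAM fills exactly the interval in Eq.~(\ref{range}). The TMDs determine it if and only if $AB=0$. They enforce the intrinsic form of the relation of She, Zhu and Ma if and only if Eq.~(\ref{sat}) holds. Rotational covariance does not remove the ambiguity, as Eq.~(\ref{twins}) shows.

For an arbitrary spectator, the quantity that replaces $-\hp$ is $2[\hp]^2/(f_1-g_1)$. Equation~(\ref{main}) bounds its difference from $\ell/(1-x)$, after integration over $\bm k$, in terms of four TMDs and the slope of $H$, with an optimal coefficient. Measurements of pretzelosity, transversity and the transverse size can therefore limit the net canonical OAM of each flavor from both sides, without a model for the wave function.

\end{document}
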